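\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}

\title{Inflectional loci of scrolls via jets on the base curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=\PP(\cF)\subset\PP^N$ be a scroll over a smooth curve. Lanteri,
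Mallavibarrena and Piene found vector bundles that govern the osculating spaces
of $X$, computed the class of the inflectional locus, and characterized the
balanced rational normal scrolls by the absence of inflection points. We give
short proofs of these results. They all follow from one exact sequence, which
presents the osculating bundle as an extension of a jet bundle of $\cF$ by a
line bundle.
\end{abstract}

\section{Introduction}

Let $X\subset\PP^N=\PP(V)$ be a smooth, nondegenerate complex scroll of
dimension $n$ and degree $d$, with ruling $\pi\colon X\to C$ over a smooth
projective curve of genus $g$. Write $\cL$ for the hyperplane bundle and put
$\cF=\pi_*\cL$. Then $\cF$ has rank $n$ and degree $d$, we have $X=\PP(\cF)$,
and $V$ is a space of sections of both $\cL$ and $\cF$. Taylor expansion to
order $k$ therefore gives two maps to bundles of principal parts,
\[
j_k\colon V_X\to\cP^k_X(\cL)
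\qquad\text{and}\qquad
\tau_k\colon V_C\to\cP^k_C(\cF),
\]
where $V_Y=V\otimes\cO_Y$. The image of $j_k$ at $x$ defines the $k$-th
osculating space to $X$ at $x$, and has dimension at most $kn+1$. The
\emph{$k$-th inflectional locus} $\Phi_k$ is the subscheme of $X$ defined by the
minors of order $kn+1$ of $j_k$. When $k$ is maximal subject to $kn\le N$ and
$\Phi_k$ is empty, $X$ is called \emph{uninflected}.

Lanteri, Mallavibarrena and Piene \cite{LMP} proved that, if $j_k$ has generic
rank $kn+1$, the sheaves $\cQ_k^\vee$ and $\cE_k$ given by
\[
\cQ_k:=\Coker j_k,\qquad \cE_k:=\cP^k_X(\cL)^\vee/\cQ_k^\vee
\]
are locally free. They expressed the class of $\Phi_k$ as a Segre class of
$\cE_k$ and evaluated it. In particular, for $N=(k+1)n-1$ and $\Phi_k$ finite,
\[
\deg\Phi_k=(k+1)\bigl(d+nk(g-1)\bigr).
\]
They deduced that an uninflected scroll is a balanced rational normal scroll.
For surfaces, cases of these results are due to Shifrin \cite{Sh} and to Piene
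and Tai \cite{PT}. The proof in \cite{LMP} obtains local freeness by a diagram
chase and induction on $k$, and finds $c(\cE_k)$ by cancellation among several
families of exact sequences. It uses Porteous' formula, the Cohen--Macaulay
property of determinantal schemes, and the jet matrices of rational normal
scrolls computed in \cite{PS}. The sequel \cite{LMP2} adapts the same method to
bases of higher dimension.

We prove all the theorems and corollaries of \cite{LMP}, with the same
numbering, without these steps. Instead of starting from the cokernel of $j_k$,
we start from the $k$-jets of \emph{all} local sections of $\cF$. These fill out
a subbundle $\cG_k$ of $\cP^k_X(\cL)$ that does not depend on $V$, and there is
an exact sequence
\begin{equation}\label{key}
0\to\pi^*\Omega_C^k\otimes\cL\to\cG_k\to\pi^*\cP^{k-1}_C(\cF)\to0 .
\end{equation}
The sheaf $\cE_k$ is the dual of $\cG_k$ (Theorem \ref{t1}), so its Chern class
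can be read off from \eqref{key} (Theorem \ref{t3}). The same sequence exhibits
$\Phi_k$ as the zero scheme of a section of a vector bundle. Thus $\Phi_k$, when
of the expected codimension, is even a local complete intersection (Theorem
\ref{t2}). It also shows that $\Phi_k$ is empty exactly when $\tau_k$ is
surjective, and this gives the classification (Corollary \ref{c2}).

\medskip
The local observation behind \eqref{key} is not new. The special form of an
osculating hyperplane section was used by Lanteri \cite{L} for surface scrolls,
and appears in every dimension in Hitching's description of the individual
osculating spaces by elementary transformations \cite[\S3]{H}. The maps $\tau_k$
are standard in the study of curves in Grassmannians \cite{Pe}, and
Mallavibarrena and Piene \cite{MP} relate them to the maps $j_k$ in their work
on fundamental forms. Our contribution is to assemble the local observation into
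the sequence \eqref{key} and to derive the results of \cite{LMP} from it.

\section{The theorems}

Besides the formal properties of Chern classes and the splitting of vector
bundles on $\PP^1$, we use two standard facts about a vector bundle $\cA$ on a
smooth variety $Y$.

\begin{itemize}
\item[(a)] The sheaf $\cP^k_Y(\cA)$ is a vector bundle, functorial in $Y$ and
$\cA$, with fibre $\cA_y/\fm_y^{k+1}\cA_y$ at $y$. Truncation of jets gives an
exact sequence (see \cite[\S6]{P})
\[
0\to S^k\Omega_Y\otimes\cA\to\cP^k_Y(\cA)\to\cP^{k-1}_Y(\cA)\to0 .
\]
\item[(b)] If $\cA$ has rank $r$ and the zero scheme of a section of $\cA$ is
empty or of codimension $r$, then it is a local complete intersection, hence
Cohen--Macaulay, and its class is $c_r(\cA)$ \cite[\S14.1]{Fu}.
\end{itemize}

Throughout, $x$ is a point of $X$, $p=\pi(x)$, $F_p=\pi^{-1}(p)$, and $u$ is a
local parameter on $C$ at $p$. An element of the stalk $\cF_p$ is a section of
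$\cL$ near $F_p$, and $\cF_p/u\cF_p$ is the space of linear forms on
$F_p\cong\PP^{n-1}$. By functoriality, $\pi$ and the surjection
$\pi^*\cF\to\cL$ induce a map
\[
\rho_k\colon\pi^*\cP^k_C(\cF)\to\cP^k_X(\pi^*\cF)\to\cP^k_X(\cL).
\]
On the fibres at $x$ it is the obvious map
$\cF_p/u^{k+1}\cF_p\to\cL_x/\fm_x^{k+1}\cL_x$. Hence it commutes with
truncation, and $j_k=\rho_k\circ\pi^*\tau_k$. We define $\cG_k:=\im\rho_k$; in
particular $\cG_0=\cL$.

\begin{lemma}
An element of $\cF_p$ has zero $k$-jet at $x$ if and only if it has the form
$u^kt$ with $t\in\cF_p$ and $t(x)=0$. The sheaf $\cG_k$ is a subbundle of
$\cP^k_X(\cL)$ of rank $kn+1$, and for $k\ge1$ it fits into the exact sequence
\eqref{key}.
\end{lemma}

\begin{proof}
Write a nonzero element of $\cF_p$ as $u^ms$ with $s\notin u\cF_p$. The
restriction of $s$ to $F_p$ is a nonzero linear form, so $s$ vanishes at $x$ to
order at most one. Thus $u^ms$ vanishes at $x$ to order $m$ if $s(x)\ne0$, and
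to order $m+1$ if $s(x)=0$. This proves the first assertion.

Let $\cK=\Ker(\pi^*\cF\to\cL)$, a bundle of rank $n-1$, and pull back the
truncation sequence from $C$:
\[
0\to\pi^*\Omega_C^k\otimes\pi^*\cF\to\pi^*\cP^k_C(\cF)\to
\pi^*\cP^{k-1}_C(\cF)\to0 .
\]
The first assertion says that, at every point, the kernel of $\rho_k$ is the
fibre of the subbundle $\pi^*\Omega_C^k\otimes\cK$ of the left-hand term. So
$\rho_k$ has constant rank $(k+1)n-(n-1)=kn+1$, and its image is a subbundle.
Dividing the first two terms by $\pi^*\Omega_C^k\otimes\cK$ gives \eqref{key}.
\end{proof}

We may therefore regard $j_k$ as a map $V_X\to\cG_k$, and $\Phi_k$ is defined by
its maximal minors. The composite of $j_k$ with the surjection in \eqref{key} is
$\pi^*\tau_{k-1}$. Let $\Lambda_p$ be the vector space of linear forms
$t|_{F_p}$, where $t\in\cF_p$ and $u^kt\in V$. The fibre of \eqref{key} at $x$
then shows that
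\begin{equation}\label{point}
x\notin\Phi_k\iff
\text{$\tau_{k-1}$ is onto at $p$, and some form in $\Lambda_p$ is nonzero at
$x$.}
\end{equation}

\begin{theorem}\label{t1}
Let $k\ge1$, and suppose that $j_k$ has generic rank $kn+1$. Then:
\begin{itemize}
\item[\rm(i)] $\cQ_k^\vee=(\cP^k_X(\cL)/\cG_k)^\vee$, a vector bundle of rank
$\binom{n+k}{n}-(kn+1)$;
\item[\rm(ii)] a vector bundle $\cM_k$ of rank $\binom{n+k-1}{n-1}-n$ fits into
exact sequences
\begin{gather}
0\to\cQ_{k-1}^\vee\to\cQ_k^\vee\to\cM_k^\vee\to0,\label{sQ}\\
0\to\pi^*\Omega_C^{k-1}\otimes\Omega_X\otimes\cL\to S^k\Omega_X\otimes\cL
\to\cM_k\to0;\label{sM}
\end{gather}
\item[\rm(iii)] $\cE_k=\cG_k^\vee$, a vector bundle of rank $kn+1$, and it fits
into an exact sequence
\begin{equation}\label{sE}
0\to\cE_{k-1}\to\cE_k\to\pi^*T_C^{k-1}\otimes T_X\otimes\cL^{-1}\to0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
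Truncation maps $\cG_k$ onto $\cG_{k-1}$, so $j_i\colon V_X\to\cG_i$ is
generically surjective for $i=k$ and for $i=k-1$. For these $i$, the vector
bundle $\cR_i:=\cP^i_X(\cL)/\cG_i$ is the quotient of $\cQ_i$ by the torsion
sheaf $\cG_i/\im j_i$. Hence $\cQ_i^\vee=\cR_i^\vee$ and $\cE_i=\cG_i^\vee$.

It remains to find the three sequences. The kernel of $\cG_k\to\cG_{k-1}$ is a
subbundle of rank $n$ of $S^k\Omega_X\otimes\cL$. By the Lemma, its fibre at $x$
consists of the $k$-jets of the sections $u^{k-1}t$ with $t(x)=0$, and such a
jet is $(\mathrm du)^{k-1}\,\mathrm dt$. So the kernel is contained in the rank
$n$ subbundle $\pi^*\Omega_C^{k-1}\otimes\Omega_X\otimes\cL$, embedded by
multiplication, and therefore equals it. Define $\cM_k$ by \eqref{sM}. The
truncation sequence for $\cP^k_X(\cL)$ now has the exact subsequence and
quotient sequence
\[
0\to\pi^*\Omega_C^{k-1}\otimes\Omega_X\otimes\cL\to\cG_k\to\cG_{k-1}\to0,
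\qquad
0\to\cM_k\to\cR_k\to\cR_{k-1}\to0 .
\]
Their duals are \eqref{sE} and \eqref{sQ}.
\end{proof}

By (iii), the scheme $\Phi_k$ coincides with the degeneracy scheme of
$\cE_k\to V_X^\vee$, which is the scheme structure used in \cite{LMP}.

\begin{theorem}\label{t2}
Write $N+1=kn+\ell$ with $1\le\ell\le n$, and suppose that $\Phi_k$ is empty or
of codimension $\ell$. Then $\Phi_k$ is a local complete intersection, in
particular Cohen--Macaulay, and
\[
[\Phi_k]=\bigl[c(\cE_k)^{-1}\bigr]_\ell .
\]
\end{theorem}

\begin{proof}
Since $\Phi_k\ne X$, Theorem \ref{t1} applies, and $\cE_k=\cG_k^\vee$. If
$\ell=1$, then $V_X$ and $\cG_k$ have the same rank, and $\Phi_k$ is the divisor
of $\det j_k$. Its class is $c_1(\cG_k)=[c(\cE_k)^{-1}]_1$.

Let $\ell\ge2$. Then $\Phi_k$ contains no fibre $F_p$, so $\tau_{k-1}$ is
surjective by \eqref{point}. Its kernel $\cW$ is a vector bundle of rank $\ell$
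on $C$. By \eqref{key}, $j_k$ restricts to a map
\[
\sigma\colon\pi^*\cW\to\cN:=\pi^*\Omega_C^k\otimes\cL,
\]
and induces an isomorphism $V_X/\pi^*\cW\to\cG_k/\cN$. In suitable local frames
$j_k$ thus has the matrix
$\left(\begin{smallmatrix}\sigma&0\\0&I_{kn}\end{smallmatrix}\right)$, whose
maximal minors generate the same ideal as the $\ell$ entries of $\sigma$. So
$\Phi_k$ is the zero scheme of a section of $\pi^*\cW^\vee\otimes\cN$. By (b) it
is a local complete intersection, with class
\[
c_\ell(\pi^*\cW^\vee\otimes\cN)
=\sum_{i=0}^{\ell}c_i(\pi^*\cW^\vee)\,c_1(\cN)^{\ell-i}
=\bigl[c(\pi^*\cW^\vee)\,c(\cN^{-1})^{-1}\bigr]_\ell .
\]
Since $c(\cW^\vee)=c(\cP^{k-1}_C(\cF)^\vee)^{-1}$, the product in brackets is
$c(\cE_k)^{-1}$, by \eqref{key}.
\end{proof}

Let $L$ and $F$ be the cohomology classes of a hyperplane section and of a fibre
of $\pi$, so that $F^2=0$, $L^{n-1}F=1$ and $L^n=d$. The truncation sequences on
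$C$ give
\begin{equation}\label{degP}
\deg\cP^{k}_C(\cF)=\sum_{i=0}^{k}\deg(\Omega_C^i\otimes\cF)
=(k+1)\bigl(d+nk(g-1)\bigr).
\end{equation}

\begin{theorem}\label{t3}
In the situation of Theorem \ref{t1}, for $1\le j\le n$,
\[
\bigl[c(\cE_k)^{-1}\bigr]_j
=L^j+k\bigl(d+(n(k-1)+2j)(g-1)\bigr)L^{j-1}F .
\]
\end{theorem}

\begin{proof}
Put $a=\deg\cP^{k-1}_C(\cF)=k\bigl(d+n(k-1)(g-1)\bigr)$ and
$b=\deg\Omega_C^k=2k(g-1)$. The dual of \eqref{key} gives
$c(\cE_k)=(1-aF)(1-L-bF)$. As $F^2=0$, the part of degree $j$ of the inverse is
\[
(L+bF)^j+aF(L+bF)^{j-1}=L^j+(a+jb)L^{j-1}F.\qedhere
\]
\end{proof}

Taking $j=\ell=N+1-kn$ and intersecting with $L^{n-\ell}$ gives the formulas of
\cite{LMP}.

\begin{corollary}\label{c1}
In the situation of Theorem \ref{t2},
\begin{align*}
[\Phi_k]&=L^{\ell}+k\bigl(d+(n(k-1)+2\ell)(g-1)\bigr)L^{\ell-1}F,\\
\deg\Phi_k&=(k+1)d+k\bigl(2(N+1)-(k+1)n\bigr)(g-1).
\end{align*}
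For $N=(k+1)n-1$, the scheme $\Phi_k$ is finite of length
$(k+1)\bigl(d+nk(g-1)\bigr)$.
\end{corollary}

The classification needs only \eqref{point} and \eqref{degP}.

\begin{corollary}\label{c2}
Write $N+1=kn+\ell$ with $1\le\ell\le n$. Then $X$ is uninflected if and only if
it is the balanced rational normal scroll
$\PP(\cO_{\PP^1}(k)^{\oplus n})\subset\PP^{(k+1)n-1}$, of degree $kn$.
\end{corollary}

\begin{proof}
A vector space of linear forms with no common zero on $F_p$ contains every
linear form. So, by \eqref{point}, $\Phi_k$ misses $F_p$ if and only if $V$ maps
onto $\cF_p/u^k\cF_p$ and $\Lambda_p=\cF_p/u\cF_p$. Together these conditions
say that $V$ maps onto $\cF_p/u^{k+1}\cF_p$. Hence $\Phi_k$ is empty if and only
if $\tau_k$ is surjective.

Suppose that $\tau_k$ is surjective. Since $\dim V\le(k+1)n$, it is an
isomorphism. Thus $\ell=n$, and the degree \eqref{degP} is zero. As $d>0$, this
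forces $g=0$ and $d=kn$. Write $\cF=\bigoplus_{i=1}^n\cO_{\PP^1}(e_i)$. Every
$k$-jet of each summand comes from a global section, so $e_i\ge k$. Since
$\sum e_i=kn$, all the $e_i$ equal $k$, and $V=H^0(\cF)$ by dimension.
Conversely, $\tau_k$ is surjective for this scroll, because every $k$-jet in one
variable is the jet of a polynomial of degree at most $k$.
\end{proof}

\section{Examples}

When $n=1$, we have $\cG_k=\cP^k_C(\cL)$ and $N=k$. The determinant in the proof
of Theorem \ref{t2} is then the Wronskian, and Corollary \ref{c1} is the
classical count $(k+1)(d+k(g-1))$ of the inflection points of a curve in $\PP^k$
(see \cite{P}).

In the next two examples $k\ge2$, $1\le\ell<n$, and $V=H^0(\cF)$ has dimension
$kn+\ell$. The criterion \eqref{point} both locates $\Phi_k$ and verifies the
hypothesis of Theorem \ref{t2}.

\medskip
Let $C=\PP^1$ and $\cF=\cO(k-1)^{\oplus(n-\ell)}\oplus\cO(k)^{\oplus\ell}$. The
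map $\tau_{k-1}$ is surjective, and $\Lambda_p$ is spanned by the last $\ell$
coordinates on $F_p$. So $\Phi_k$ is supported on the subscroll
$\PP(\cO(k-1)^{\oplus(n-\ell)})$. Here $d=(k-1)n+\ell$, and Corollary \ref{c1}
gives $[\Phi_k]=L^\ell-k\ell L^{\ell-1}F=(L-kF)^\ell$, which is indeed the class
of this subscroll.

\medskip
Let $C$ be elliptic and $\cF$ semistable of degree $d=kn+\ell$. On $C$, a
semistable bundle has $h^0=0$ if its degree is negative, and $h^1=0$ if its
degree is positive. Hence $h^1(\cF(-p-q))=0$ for all $p,q\in C$, so that $\cL$
is very ample, and
\[
h^1(\cF(-kp))=0,\qquad h^0(\cF(-kp))=\ell,\qquad h^0(\cF(-(k+1)p))=0 .
\]
Thus $\tau_{k-1}$ is surjective and $\dim\Lambda_p=\ell$ for every $p$. So
$\Phi_k$ meets each fibre in a linear subspace of codimension $\ell$, and
Corollary \ref{c1} gives $[\Phi_k]=L^\ell+kd\,L^{\ell-1}F$. The case $k=2$,
$\ell=1$ is that of the indecomposable elliptic scrolls of degree $2n+1$ in
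$\PP^{2n}$, for which the formula $[\Phi_2]=L+2(2n+1)F$ is stated conditionally
at the end of \cite{LMP}. For the dimension of the inflectional loci of general
scrolls of positive genus, see \cite{H}.

\end{document}
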